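# Half-Ice, Half-Fire Phase Switch in an Isotropic Quantum Heisenberg Ferrimagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden "half ice, half fire" state is known to drive a sharp thermal phase switch in decorated Ising ferrimagnets. With isotropic Heisenberg spins the switch was found to spread over a canted phase, and its survival in one dimension was judged unlikely. Here we prove that no anisotropy is needed if the decorating unit is a spin dimer. The model contains only spin-1/2 moments, isotropic exchange, and a uniform field. For large backbone exchange $J$, the chain reverses its backbone with a finite entropy jump near a $J$-independent temperature, within a width of at most $e^{-c\sqrt J}$. In every dimension $d\ge2$ the reversal is a genuine first-order transition at finite $J$. The entropy jump can approach $\ln2$ per cell, and the switch also occurs for equal $g$ factors in arbitrarily weak fields.

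*Introduction*—A spin chain with short-range interactions has no phase transition at positive temperature [1], but it can imitate one closely. Yin and Tsvelik showed that an Ising ferrimagnet in a field has an excited "half ice, half fire" (HIHF) state, with an ordered backbone and free decorating spins [2]. Its entropy drives an ultranarrow phase crossover (UNPC) at a temperature $T_0$ independent of $J$. They expected a true transition in higher dimensions and asked what happens for quantum spins.

The mechanism has since been extended to Potts spins [3] and to site decoration, which gives an exact spin-reversal transition in the two-dimensional Ising model [4]. Related exact transitions occur in Ising-Heisenberg lattices [5]. All these results rely on a discrete backbone.

The closest work to ours is Ref. [6], which treats a Heisenberg backbone with one decorating spin per site. At $J=\infty$ it finds two continuous transitions enclosing a canted phase. At finite $J$, a weak-field argument for classical backbone spins predicts a UNPC in two dimensions but only power-law narrowing in the chain. First-order thermal transitions in frustrated spin-1/2 Heisenberg models are known from simulations [7], and ferrimagnets with a metamagnetic sublattice have long been studied in molecular-field theory [8].

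The purpose of this Letter is to establish the switch rigorously for a fully quantum, isotropic backbone at finite $J$, in all dimensions. The usual tools do not apply directly. Quantum Pirogov-Sinai theory [9] treats small perturbations of classical models, whereas our largest coupling is the quantum exchange. Chessboard methods [10] need reflection positivity, which the quantum ferromagnet lacks [11]. We use entropy inequalities instead.

*The model*—Each site of $\mathbb Z^d$ carries a backbone spin-1/2 with Pauli vector $\boldsymbol\sigma_i$ and a dimer of two spins-1/2 with total spin $\mathbf b_i$. The triplet number $t_i=\mathbf b_i^2/2\in\{0,1\}$ is conserved. We take $H=H_a+H_b$, with

$$H_a=-J\sum_{\langle ij\rangle}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j-h\mu_a\sum_i\sigma_i^z,\qquad H_b=\sum_i\big(\Delta t_i-J_1\boldsymbol\sigma_i\cdot\mathbf b_i-h\mu_bb_i^z\big).\tag{1}$$

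Here $J_1<0$ and $J,\Delta,h,\mu_a,\mu_b>0$. Up to a constant, $\Delta t_i$ is the antiferromagnetic Heisenberg exchange within the dimer. We set $k_B=1$ and $\beta=1/T$.

*Zero-temperature phase diagram*—To locate the hidden state, freeze the backbone along a unit vector $\mathbf n$ with $n^z=u$. Each dimer then feels the field

$$B(u)=\big(h^2\mu_b^2+J_1^2+2h\mu_bJ_1u\big)^{1/2},$$

and the lowest energy per cell is $-h\mu_au+\min\{0,\Delta-B(u)\}$.

Let $\Delta>|J_1|$ and $h=h_f\equiv(\Delta-|J_1|)/\mu_b$. The ground state has $u=1$ and only singlets. At $u=-1$ the singlet is degenerate with the lowest triplet, so the dimers are "on fire" with entropy $\ln2$ each. This HIHF state lies $2h\mu_a$ per cell above the ground state.

*Ultranarrow crossover and first-order transition at finite temperature*—The log-partition function per cell of the frozen backbone is

$$g(u)=\beta h\mu_au+\ln\!\big[1+e^{-\beta\Delta}\big(1+2\cosh\beta B(u)\big)\big].\tag{2}$$

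For $s=\pm1$, define the energies $e_s=-\partial_\beta g(s)$ and entropies $S_s=g(s)+\beta e_s$. We require that at some $T_0>0$

$$g(1)=g(-1),\qquad g''>0\ \text{ on }[-1,1],\qquad S_+\ne S_-.\tag{3}$$

These conditions do not involve $J$. Let $s_0$ be the sign with the smaller entropy at $T_0$.

**Theorem.** *Fix $d\ge1$ and parameters obeying (3). There are an interval $I$ around $T_0$, a constant $c>0$, and temperatures $T_J\to T_0$ with the following property. As $J\to\infty$, uniformly over $T\in I$ and translation-invariant equilibrium states, the magnetization and entropy per cell satisfy*

$$\langle\sigma_i^z\rangle=s+o(1),\qquad S=S_s(T)+o(1),\qquad s=\begin{cases}s_0,&T<T_J-\delta T,\\-s_0,&T>T_J+\delta T.\end{cases}$$

*(a) For $d=1$ one may take $\delta T=e^{-c\sqrt J}$.*

*(b) For $d\ge2$ one may take $\delta T=0$. For every sufficiently large finite $J$, the free energy is not differentiable in $T$ at $T_J$, and the latent heat per cell is $T_0|S_+-S_-|+o(1)$.*

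The proof is in the Supplemental Material. To check (3), put $y=\beta B$ and let $M=2\sinh y/(e^{\beta\Delta}+1+2\cosh y)$ be the dimer moment. Since $B^2$ is affine in $u$, we have $g''>0$ where $M/y$ has positive $y$-derivative, that is, where

$$y(\coth y-M)>1.\tag{4}$$

This holds if $y\ge2$ and $M\le1/2$. Also, $2M-1$ has the sign of $e^y-3e^{-y}-1-e^{\beta\Delta}$. Two regimes follow.

(i) *The HIHF line.* Take $h=h_f$ and $\Delta\ne2|J_1|$, so that $0<B(1)<B(-1)=\Delta$. As $\beta\to\infty$, the quantity $g(-1)-g(1)+2\beta h\mu_a$ tends to $\ln2$, and its $\beta$-derivative vanishes exponentially. For small $\mu_a$ there is therefore a crossing with

$$T_0\simeq 2h\mu_a/\ln2,\qquad S_--S_+\simeq\ln2 .$$

There $2\le y\le\beta\Delta$ for all $u$, so $M<1/2$ and (4) holds.

(ii) *Equal $g$ factors and weak fields.* Take $\mu_b=2\mu_a$, so the field couples to the total spin. Pick $y_0>2$, set $\beta_0=y_0/|J_1|$, and define $\Delta\in(0,|J_1|)$ by $e^{\beta_0\Delta}=e^{y_0}-3e^{-y_0}-1$. Then

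$$g(-1)-g(1)=\beta h\mu_b(2M-1)+O(h^3),$$

with $M$ evaluated at $B=|J_1|$. The factor $2M-1$ has a simple zero at $\beta_0$ because $|J_1|>\Delta$. Inequality (4) is strict there. Hence (3) holds for every sufficiently small $h>0$. As in Ref. [2], heating turns the backbone from antiparallel to parallel to the field.

Why does the dimer succeed? For a single decorating spin-1/2, $\ln\cosh y$ is concave in $y^2$. Then $g$ is concave, and the backbone rotates continuously through the canted states of Ref. [6]. The singlet-triplet crossing makes $g$ convex, so the field and the dimers together create a barrier between up and down. A domain wall spreads over about $\sqrt J$ sites and costs at least $c\sqrt J$ per unit area. Both phases are longitudinal, so part (b) does not conflict with the Mermin-Wagner theorem.

In summary, the HIHF switch survives the removal of all exchange anisotropy, as a UNPC in the chain and as a first-order transition for $d\ge2$. The width in (a) is an upper bound. We have not computed $c$ or the threshold value of $J$, which depend on the other parameters, including $h$.

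## Supplemental Material

We use the standard entropy inequalities and the Gibbs variational principle [12]. Coherent-state measurements and localization into cubes follow Refs. [13,14]. Lemma 2 is a lattice version of the Modica-Mortola estimate [15]. Lemma 4 uses De Giorgi's choice of a good slice and the averaged projection of Ref. [16]. Lemma 5 follows the induction of Zahradník [17], with the cluster expansion replaced by a variational comparison.

### S1. Preliminaries

Let $Q_{xy}=(1-\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y)/4$ be the singlet projector. Dropping a constant, the Hamiltonian of a finite region $D$ is

$$H_D=4J\sum_{\langle xy\rangle\subset D}Q_{xy}+\sum_{x\in D}V_x,$$

where $V_x$ collects the on-site terms. Replacing $\boldsymbol\sigma_x$ by a unit vector $\mathbf n$ gives a dimer Hamiltonian with partition function $e^{g(n^z)}$ and Gibbs state $\pi_{\mathbf n}$.

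Put $F_D(\rho)=S(\rho)-\beta\langle H_D\rangle_\rho$, so that $\ln Z_D=\max F_D$. Deleting bonds cannot decrease the partition function of any sector of the $t_x$. We consider only states commuting with all $t_x$, since dephasing preserves the energy and does not lower the entropy.

The pressure $p=\lim|D|^{-1}\ln Z_D$ is the maximum of the corresponding density $F(\omega)$ over periodic states. The maximizers are the equilibrium states. For each of them, minus the energy density $e$ is a subgradient of the convex function $p(\beta)$. Polarized product states give $p\ge g_*\equiv\max g(\pm1)$.

Constants $c,C>0$ do not depend on $J$ or on regions, and $\lesssim$ means $\le C\times$. We choose $I$ so small that $|e_+-e_-|\ge c$ and $g''\ge c$ on it. Thus $g(u)\le g_*-c(1-u^2)$.

**Scales.** Tile the lattice by *cubes* of side $\ell$ and volume $N=\ell^d$. Group them into *blocks* of side $k$, with

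| | $\ell$ | $k$ | $\varepsilon$ |
|---|---|---|---|
| $d=1$ | $\approx J^{2/5}$ | $\approx J^{3/5}$ | $J^{-1/5}$ |
| $d\ge2$ | $\approx J^{1/3}$ | $\ell^2$ | $J^{-1/3}$ |

In both cases

$$\frac{\ell^2}J+\frac{\ln N}N+\frac J{\ell^2N}\lesssim\varepsilon,\qquad \ell\ll\sqrt J\ll k\ll\frac{\sqrt J}{\varepsilon\ln J}.$$

For a block-periodic state $\omega$ and any finite union $D$ of blocks,

$$F_D(\omega)\ge F(\omega)|D|.\tag{S1}$$

To see this, order the blocks lexicographically. By strong subadditivity, each conditional entropy in the chain rule for $S(\omega_D)$ is at least the entropy of a block given its entire past. The latter is the mean entropy per block. The bonds omitted from $H_D$ are nonnegative.

**Path inequalities.** For three spins, $Q_{12},Q_{23},Q_{13}$ vanish in the spin-3/2 sector. On the two-dimensional multiplicity space of spin 1/2, they project onto unit vectors that can be chosen with $v_{13}=v_{12}+v_{23}$. Hence $\langle Q_{xy}\rangle^{1/2}$ obeys the triangle inequality.

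Let $\Lambda$ be a box of cubes with side at most $C\ell$, and let $Q(\Lambda)$ be the sum of $\langle Q_{xy}\rangle$ over its bonds. Coordinate paths and the Cauchy-Schwarz inequality give, for cubes $\alpha,\alpha'\subset\Lambda$,

$$\operatorname*{avg}_{x\in\alpha',\,y\in\alpha}\langle Q_{xy}\rangle\lesssim\ell^{2-d}Q(\Lambda),\qquad \sum_{x\in f}\operatorname*{avg}_{y\in\alpha}\langle Q_{xy}\rangle\lesssim\ell\,Q(\Lambda).\tag{S2}$$

Here $f\subset\Lambda$ consists of the $\ell^{d-1}$ sites just outside one face of $\alpha$. For the second bound, move first from $x$ to a random site of $\alpha$ on the same normal line, and then use the first bound.

**Measuring a direction.** On $N$ backbone spins, measure the total spin $j$. Then apply the coherent-state measurement $(2j+1)|j,\mathbf n\rangle\langle j,\mathbf n|\,d\mathbf n/4\pi$, whose first moment is the total spin operator divided by $j+1$. Output $\Omega=\pm\mathbf n$ with probabilities $\frac12\pm\frac{j+1}{N+2}$. The unit vector $\Omega$ satisfies

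$$\mathbb E[\Omega\,O]=\tfrac N{N+2}\langle\bar{\boldsymbol\sigma}\,O\rangle\tag{S3}$$

for every observable $O$ of the other degrees of freedom. Here $\bar{\boldsymbol\sigma}$ is the mean Pauli vector of the $N$ spins.

Given a state on $D$, let $\Omega_\alpha$ be the outcome in cube $\alpha$, and put $u_\alpha=\Omega_\alpha^z$. Let $\mathcal D_\alpha$ be the expected relative entropy of the dimers of $\alpha$, conditioned on $\Omega_\alpha$, with respect to $\pi_{\Omega_\alpha}^{\otimes N}$. Define the *excess*

$$X_\alpha=N\varepsilon+N\,\mathbb E(1-u_\alpha^2)+\mathcal D_\alpha+J\sum_{\langle xy\rangle\subset D\text{ meeting }\alpha}\langle Q_{xy}\rangle,\qquad X(G)=\sum_{\alpha\subset G}X_\alpha .$$

By (S2), (S3), and $J/\ell^2\lesssim N\varepsilon$, any cubes $\alpha,\alpha'\subset\Lambda\subset D$ satisfy

$$JN\ell^{-2}\,\mathbb E|\Omega_\alpha-\Omega_{\alpha'}|^2\lesssim X(\Lambda).\tag{S4}$$

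### S2. Free energy and domain walls

**Lemma 1.** *Let $G\subset D$ be unions of cubes and $D'=D\setminus G$. Let $\rho^\Omega$ be the state of $D'$ conditioned on the outcomes in $G$. Then*

$$F_D(\rho)\le\mathbb EF_{D'}(\rho^\Omega)+(g_*+C\varepsilon)|G|-cX(G).$$

*Proof.* Write $a_\alpha$ and $b_\alpha$ for the backbone and the dimers of $\alpha$. Measuring a conditioning system does not decrease conditional entropy. Together with subadditivity, this gives

$$S(\rho)\le\mathbb ES(\rho^\Omega)+\sum_{\alpha\subset G}\big[S(a_\alpha)+S(b_\alpha|\Omega_\alpha)\big].$$

At most $(N+1)N^i$ backbone states of a cube have total spin $N/2-i$. The Gibbs inequality with weights $(2N)^{-i}$ gives $S(a_\alpha)\le\ln(2N+2)+\langle i\rangle\ln 2N$. On these states $\sum_{x<y}Q_{xy}=i(N-i+1)/2\ge Ni/4$, so $\langle i\rangle\lesssim\ell^2Q(\alpha)$ by (S2). Hence

$$S(a_\alpha)\le CN\varepsilon+o(J)\,Q(\alpha).$$

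The operator $(\boldsymbol\sigma_x-\boldsymbol\sigma_y)\cdot\mathbf b_x$ is odd under exchange of the two backbone spins. Its expectation is therefore at most $C\langle Q_{xy}\rangle^{1/2}$ in modulus. By (S2) and (S3), replacing every $\boldsymbol\sigma_x$ by $\Omega_\alpha$ in $\sum_{x\in\alpha}\langle V_x\rangle$ changes the sum by at most

$$C+C\big(N\ell^2Q(\alpha)\big)^{1/2}\le\delta JQ(\alpha)+C_\delta N\varepsilon\tag{S5}$$

for any fixed $\delta>0$.

After this replacement, $S(b_\alpha|\Omega_\alpha)$ minus $\beta$ times the on-site energy equals $N\,\mathbb Eg(u_\alpha)-\mathcal D_\alpha$. Now use $g\le g_*-c(1-u^2)$. For small $\delta$, the exchange energy of the bonds meeting $G$ absorbs the $Q(\alpha)$ errors and supplies the last term of $X$. ∎

Taking $G=D$ gives $g_*\le p\le g_*+C\varepsilon$. It also shows that

$$F_D(\rho)\ge(g_*-C\varepsilon\ln J)|D|\quad\Longrightarrow\quad X(D)\lesssim\varepsilon\ln J\,|D|.\tag{S6}$$

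In such a state the exchange energy per site is $o(1)$. By (S5) and Pinsker's inequality, the on-site energy per site is the mean of $-\partial_\beta g(u_\alpha)$, up to $o(1)$. The mean of $1-u_\alpha^2$ is also $o(1)$. With $m$ the mean of $\langle\sigma_x^z\rangle$, we obtain

$$e=\tfrac{1+m}2\,e_++\tfrac{1-m}2\,e_-+o(1).\tag{S7}$$

By (S1), this applies to every block-periodic equilibrium state.

**Reduction of the theorem.** Since $S=p+\beta e$ and (S7) holds, it suffices to determine $e$. Suppose $|T-T_0|\ge\frac12\varepsilon\ln J$. Take difference quotients of $p=g_*+O(\varepsilon)$ over steps $\frac14\varepsilon\ln J$. Convexity gives $e=e_s+o(1)$, where $s$ maximizes $g(s)$.

It remains to treat the window $W=\{|T-T_0|\le\varepsilon\ln J\}$. There $e$ is nondecreasing in $T$, and by (S7) it lies between $e_{s_0}$ and $e_{-s_0}$ up to $o(1)$. We therefore need only find equilibrium states with these two energies at $T_J-\delta T$ and $T_J+\delta T$.

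**Labels.** Let $\tau(u)$ be the triplet probability in $\pi_{\mathbf n}$. We have $\tau(1)<\tau(-1)$ because $B(1)<B(-1)$. Label a block $+$ if its fraction of triplets is below the value of $[\tau(1)+\tau(-1)]/2$ at $T_0$, and $-$ otherwise. Labels commute with $H$. Shrink $I$ so that $\tau(\pm1)$ stay away from this threshold. Put

$$U_s(G)=N\sum_{\alpha\subset G}\mathbb E|\Omega_\alpha-s\hat z|^2 .$$

**Lemma 2.** *For a block $A$,*

$$U_s(A)\le C\frac k{\sqrt J}X(A)+4k^d\,\mathbb P(\text{label}\ne s).$$

*If $A$ is the union of two face-adjacent blocks with fixed opposite labels, then $X(A)\ge c\sqrt J\,k^{d-1}$.*

*Proof.* Let $\bar t_\alpha$ be the triplet fraction of a cube. In both cases define the random variable

$$Y=N\sum_{\alpha\subset A}\big[1-u_\alpha^2+(\bar t_\alpha-\tau(u_\alpha))^2\big]+\frac{JN}{\ell^2}\sum_{\langle\alpha\alpha'\rangle\subset A}(u_\alpha-u_{\alpha'})^2 .$$

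In the state $\pi_{\mathbf n}^{\otimes N}$, Hoeffding's inequality gives $\mathbb Ee^{N(\bar t-\tau)^2}\le3$. The variational formula for relative entropy then gives $N\,\mathbb E(\bar t_\alpha-\tau(u_\alpha))^2\le\mathcal D_\alpha+\ln3$. With (S4), we get $\mathbb EY\lesssim X(A)$.

Let $\phi(u)=(3u-u^3)/2$. Since $\ell\le\sqrt J$,

$$|\phi(u)-\phi(u')|\lesssim|u-u'|(1-u^2)+|u-u'|^2\lesssim\frac\ell{\sqrt J}(1-u^2)+\frac{\sqrt J}\ell|u-u'|^2 .$$

Let $\bar\phi$ be the mean of $\phi(u_\alpha)$ over $A$, and let $s'$ be its sign. The $L^1$ Poincaré inequality on a box of side $O(k/\ell)$ yields

$$N\sum_\alpha|\phi(u_\alpha)-\bar\phi|\lesssim(k/\sqrt J)\,Y .$$

Since $1-|\phi(u)|\le1-u^2$, the same bound holds for $|A|(1-|\bar\phi|)$, and hence for $N\sum_\alpha(1-s'\phi(u_\alpha))$. Using $1-s'u\le1-u^2+2(1-s'\phi(u))$ and the Lipschitz continuity of $\tau$, we obtain

$$N\sum_\alpha\big[|\Omega_\alpha-s'\hat z|^2+(\bar t_\alpha-\tau(s'))^2\big]\lesssim(k/\sqrt J)\,Y .$$

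If a block of $A$ has a label other than $s'$, the left side is at least $ck^d$. This proves the second claim. For a single block, it allows $s'$ to be replaced by the label in the bound on $N\sum_\alpha|\Omega_\alpha-s'\hat z|^2$. Taking expectations proves the first claim. ∎

### S3. The chain

Cutting a bond naively costs $O(J)$, which would overwhelm the wall cost $\sqrt J$. The next lemma shows that the true cost is much smaller.

**Lemma 3.** *For open chains, $pL\le\ln Z_L\le pL+CJ^{1/3}$ for all $L$.*

*Proof.* Joining two chains lowers $\ln Z$ by an amount between $0$ and $4\beta J$. This gives the lower bound and shows that $A=\sup_L(\ln Z_L-pL)$ is finite.

Choose $L$ with $\ln Z_L-pL\ge A-1$. Let $w=\lfloor c_0J^{1/3}\rfloor$, with $c_0$ a small constant. If $L\le40w$, then $A\lesssim w$ and we are done.

Otherwise, let $\rho$ be the Gibbs state, and let $D$ be the chain with $17w$ sites removed from each end. Let $q$ be the sum of $\langle Q_{xy}\rangle$ over the bonds not inside $D$. Subadditivity gives

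$$pL+A-1\le F(\rho)\le p|D|+A+Cw-4\beta Jq .$$

Thus $Jq\lesssim w$, with a constant independent of $c_0$.

At each end, measure a direction $\Omega$ on the outermost $16w$ backbone spins. For each of the next $w$ sites, put $\nu_x=(1-\boldsymbol\sigma_x\cdot\Omega)/2$. By (S3) and the triangle inequality,

$$\sum_x\mathbb E\langle\nu_x\rangle\le\tfrac1{16}+Cw^2q\le\tfrac18$$

if $c_0$ is small. On these sites define

$$K=\prod_x\big[1-(1-\theta_x)\nu_x\big],$$

where $\theta_x=0,1/w,\dots,(w-1)/w$ increases inward, and set $\theta=1$ in $D$. Perform the measurement with Kraus operators $K$ ("success") and $(1-K^2)^{1/2}$. Since $1-K^2\le\sum_x\nu_x$, both ends succeed with probability at least $3/4$.

Consider a filtered site $x$ and its inward neighbor $y$. Their factor in $K$ is a contraction commuting with $Q_{xy}$, plus $(\theta_x-\theta_y)\nu_x(1-\nu_y)$. Hence

$$\|Q_{xy}K\psi\|\le\|Q_{xy}\psi\|+w^{-1}\|\nu_x\psi\| .$$

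The expected exchange energy of these $2w$ bonds, on the event of success at both ends, is therefore at most $C(Jq+J/w^2)\lesssim J^{1/3}$.

After success, consider $D$ together with the filtered sites. Each of its two end spins is in a pure state. Alternate this state with its mirror image along the line. Every new bond joins identical pure spin states and costs nothing. So the value of $F$ on the extended interval is at most $p$ times its length.

Removing the filtered sites changes the entropy and the on-site energy by $O(w)$. Thus, after success, $F_D$ is at most $p|D|+Cw$ plus $\beta$ times the exchange energy just estimated. After failure, $F_D\le p|D|+A$.

All measurements act outside $D$, so conditioning on them lowers the entropy of $D$ by at most $Cw$ on average. Altogether,

$$pL+A-1\le p|D|+A/4+CJ^{1/3},$$

which gives $A\lesssim J^{1/3}$. ∎

*Proof of part (a).* Let $L$ be a multiple of $k$. Cut out a given pair of adjacent blocks and apply Lemmas 1–3. The Gibbs probability that their labels differ is at most

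$$\exp\big(CJ^{1/3}+Ck\varepsilon-c\sqrt J\big)\le e^{-2c_1\sqrt J}$$

for some $c_1>0$. Choose $L\approx e^{c_1\sqrt J}$. Then all labels agree with probability at least $1/2$.

Let $e^{Lp_L^s}$ be the partition function with all labels equal to $s$. By Lemma 3,

$$p=\max(p_L^+,p_L^-)+O(J^{1/3}/L).\tag{S8}$$

A polarized backbone with thermal dimers conditioned on the labels gives $p_L^s\ge g(s)-o(\varepsilon)$. For $T\in W$, (S6) therefore applies to the constrained Gibbs state. Lemma 2 gives $m=s+o(1)$, and (S7) gives $-\partial_\beta p_L^s=e_s+o(1)$.

Thus $p_L^+-p_L^-$ has slope bounded away from zero on $W$, and it is $O(\varepsilon)$ at $T_0$. It vanishes at a unique $T_J=T_0+O(\varepsilon)$ in $W$.

Now take difference quotients of (S8) over steps of order $L^{-1/2}$ on either side of $T_J$. By convexity, the equilibrium energies at $T_J\mp L^{-1/2}$ are $e_{\pm s_0}+o(1)$. The reduction in Sec. S2 completes the proof. ∎

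### S4. Two and higher dimensions

Throughout this section $d\ge2$ and $T\in W$. Group the blocks into *cells* of side $R=k\lceil\ln^2J\rceil$. Regions are now finite unions of cells. Distances, and adjacency of cells, refer to the maximum norm.

Let $\partial D$ be the set of cells of $D$ adjacent to its complement, and let $\#$ count cells. The symbol $\mathcal L$ denotes a factor bounded by a fixed power of $\ln J$.

**Lemma 4 (pinning).** *Let $\rho$ be a state on $D$, and let $n_{-s}$ be the expected number of blocks in $\partial D$ with label $-s$. There is a state $\rho'$ with the same marginal on $D\setminus\partial D$, in which every backbone spin next to the complement points along $s\hat z$, such that*

$$F_D(\rho')\ge F_D(\rho)-\mathcal L\varepsilon k^d\,\#\partial D-C\sqrt J\,k^{d-1}n_{-s}.$$

*Proof.* Take $s=+$; the other case is identical.

*Choice of the cut.* Let $G_j$ be the set of sites of $D$ within distance $jk$ of the complement, and put $Y_j=X(G_j)$. For $j\le R/k$ we have $G_j\subset\partial D$. Moreover,

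$$Y_1\ge\varepsilon k^d\,\#\partial D,\qquad Y_{R/k}\lesssim JR^d\,\#\partial D .$$

Hence $Y_{R/k}/Y_1\le J^2$, and some $j$ with $1\le j\le R/k-3$ satisfies

$$Y_{j+3}-Y_j\lesssim Y_j/\ln J.\tag{S9}$$

Put $\Sigma=G_{j+3}\setminus G_j$. Choose a depth uniformly among the multiples of $\ell$ in $[(j+1)k,(j+2)k)$. Let $G$ be the sites within that depth of the complement, and let $D'=D\setminus G$. Measure all cubes of $G$.

*The trial state.* For $x\in G$, take weights $w_\alpha(x)\propto(1-\operatorname{dist}(x,\alpha)/\ell)_+$, normalized over $\alpha\subset G$. Set

$$\chi_x=\Big(1-\frac{\operatorname{dist}(x,D')-1}{\sqrt J}\Big)_+,\qquad\mathbf y_x=(1-\chi_x)\hat z+\chi_x\sum_\alpha w_\alpha(x)\Omega_\alpha .$$

The vector $\mathbf y_x$ lies in the unit ball and equals $\hat z$ on $G_j$.

Choose one point $\xi$ uniformly in the ball of radius $1/2$. Let $\Pi_\xi$ be radial projection from $\xi$ onto the unit sphere, and put $\mathbf n_x=\Pi_\xi\mathbf y_x$. The map $\Pi_\xi$ fixes unit vectors, and $|\Pi_\xi\mathbf y-\Pi_\xi\mathbf y'|\lesssim|\mathbf y-\mathbf y'|/|\mathbf y-\xi|$. Since $|\mathbf y-\xi|^{-2}$ is locally integrable in three dimensions,

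$$\mathbb E_\xi|\Pi_\xi\mathbf y-\Pi_\xi\mathbf y'|^2\lesssim|\mathbf y-\mathbf y'|^2.\tag{S10}$$

Define

$$\rho'=\mathbb E\Big[\rho^\Omega\otimes\bigotimes_{x\in G}|\mathbf n_x\rangle\langle\mathbf n_x|\otimes\pi_{\mathbf n_x}\Big],$$

averaging over the depth, the outcomes, and $\xi$. This state has the required marginal and boundary spins.

On $W$ we have $g(n^z)\ge g_*-C\varepsilon\ln J-C|\mathbf n-\hat z|^2$. Concavity of $F_D$ and Lemma 1 give

$$F_D(\rho')\ge F_D(\rho)-\mathcal L\varepsilon k^d\,\#\partial D+cY_j-C(E_1+E_2),\tag{S11}$$

where

$$E_1=\mathbb E\Big[\sum_{x\in G}|\mathbf n_x-\hat z|^2+J\sum_{\langle xx'\rangle\subset G}|\mathbf n_x-\mathbf n_{x'}|^2\Big],\qquad E_2=J\,\mathbb E\sum_{\substack{\langle xx'\rangle\\x\in D',\,x'\in G}}(1-\mathbf m_x\cdot\mathbf n_{x'}).$$

Here $\mathbf m_x$ is the Bloch vector of spin $x$ in $\rho^\Omega$.

*Interpolation cost.* By (S10), we may replace $\mathbf n$ by $\mathbf y$ in $E_1$. The functions $\chi$ and $w_\alpha$ have gradients $O(J^{-1/2})$ and $O(1/\ell)$. So each term at $x$ is at most a constant times

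$$\sum_\alpha|\Omega_\alpha-\hat z|^2+J\ell^{-2}\sum_{\alpha,\alpha'}|\Omega_\alpha-\Omega_{\alpha'}|^2,$$

summed over the cubes of $G$ within distance $2\ell$ of $x$.

The term vanishes unless $x\in G$ lies within $\sqrt J+2$ of $D'$. This has probability $O(\sqrt J/k)$ over the choice of depth, and all cubes involved then lie well inside $\Sigma$. By (S4) and Lemma 2,

$$E_1\lesssim\frac{\sqrt J}k\,U_+(\Sigma)+X(\Sigma)\lesssim X(\Sigma)+\sqrt J\,k^{d-1}n_- .$$

*Junction cost.* For $x'\in\alpha$ we have

$$1-\mathbf m_x\cdot\mathbf n_{x'}\le2(1-\mathbf m_x\cdot\Omega_\alpha)+|\Omega_\alpha-\mathbf n_{x'}|^2 .$$

By (S3), the first term has expectation at most $C/N+C\operatorname{avg}_{y\in\alpha}\langle Q_{xy}\rangle$. Since $\chi_{x'}=1$, (S10) bounds the $\xi$-average of the second by $C\sum_{\alpha'}|\Omega_\alpha-\Omega_{\alpha'}|^2$, summed over nearby cubes.

By (S2) and (S4), one cube face on the junction therefore contributes at most $C\ell X(\Lambda)$, where $\Lambda\subset\Sigma$ is a surrounding box of side $O(\ell)$. A given face lies on the junction with probability $O(\ell/k)=O(1/\ell)$. Hence $E_2\lesssim X(\Sigma)$.

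Finally, $X(\Sigma)=Y_{j+3}-Y_j$ is absorbed by $cY_j$ in (S11), because of (S9). ∎

**Nearly pure states.** Put $\eta=J^{-1/12}$. Let $p_s$ be the maximum of $F(\omega)$ over block-periodic states in which a block has label $-s$ with probability at most $\eta$. It is attained, by compactness and upper semicontinuity of the mean entropy. Polarized product states are admissible, so

$$p_*\equiv\max(p_+,p_-)\ge g_* .$$

We will show that $p=p_*$.

**Contours.** A cell is *$s$-correct* if all blocks in it and in the adjacent cells have label $s$. It is *incorrect* if it is neither $+$- nor $-$-correct. A *contour* $\gamma$ is a connected component of incorrect cells, together with its labels. Its volume $V(\gamma)$ consists of its cells and the bounded components of their complement.

We use the standard geometry of thick contours [18]. In each component of the complement of $\gamma$, the cells adjacent to $\gamma$ are all $s'$-correct for a single sign $s'$. A contour is *external* if it lies in the volume of no other contour.

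Assign label $s$ outside $D$. Let $Z^s(D)$ be the partition function of $H_D$ restricted to configurations in which every cell of $\partial D$ is $s$-correct and every contour has $V(\gamma)\subset D$.

**Lemma 5.** *With $a=J^{11/24}k^{d-1}$, every region and both signs satisfy*

$$\ln Z^s(D)\le p_*|D|+a\,\#\partial D .$$

*Proof.* Suppose not. Take a counterexample $(D,s)$ with $|D|$ minimal, and let $\rho$ be its constrained Gibbs state.

*Step 1: $\rho$ is nearly pure.* The neighborhood of each incorrect cell contains two face-adjacent blocks with opposite labels. The cells containing those blocks are incorrect and belong to the same contour. So a contour $\gamma$ contains at least $c\,\#\gamma$ disjoint such pairs. By Lemmas 1 and 2, its own partition function, with labels fixed, is at most

$$\exp\big[p_*R^d\,\#\gamma+(C\varepsilon R^d-c\sqrt J\,k^{d-1})\,\#\gamma\big].$$

Suppose $\gamma$ is external, and delete the bonds joining it to the rest of $D$. The configuration on $D\setminus V(\gamma)$ is one counted by $Z^s$. The configuration on each interior component is one counted by $Z^+$ or $Z^-$, with the sign fixed by $\gamma$.

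These regions are smaller than $D$, and together they have at most $\#\partial D+3^d\#\gamma$ boundary cells. Apply the lemma to them, and divide by $Z^s(D)>e^{p_*|D|+a\#\partial D}$. Since $\varepsilon R^d+a\ll\sqrt J\,k^{d-1}$, we find

$$\mathbb P_\rho(\gamma\text{ is an external contour})\le e^{-c\sqrt J\,k^{d-1}\#\gamma}.$$

A block with label $-s$ lies in the volume of an external contour. At most $e^{\mathcal Ln}$ labeled contours of $n$ cells have a given cell in their volume. Summing over them, each block has label $-s$ with probability at most $\eta/2$.

*Step 2: $D$ is not thin.* Let $C_1$ be a large constant. If $\eta|D|\le C_1R^d\,\#\partial D$, Lemma 1 gives

$$\ln Z^s(D)\le(g_*+C\varepsilon)|D|\le p_*|D|+\mathcal LJ^{5/12}k^{d-1}\#\partial D .$$

This contradicts the choice of $D$, since $5/12<11/24$. So $\eta|D|>C_1R^d\,\#\partial D$.

*Step 3: $D$ would improve the best nearly pure state.* Let $\omega$ attain $p_s$. Place $n^d$ well-separated copies of $D$, translated by whole cells, in a cubic region $\Lambda$ of side proportional to $n$. Let $E$ be the rest of $\Lambda$. Then $\#\partial E\le3^dn^d\,\#\partial D+O(n^{d-1})$.

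Apply Lemma 4 to $\rho$ on each copy, and to $\omega$ restricted to $E$. Let $\tilde\rho$ be the product of the pinned states. All bonds between pieces join spins pointing along $s\hat z$ and cost nothing.

For $\rho$ we have $n_{-s}=0$, and for $\omega$ we have $n_{-s}\le\mathcal L\eta\,\#\partial E$. Using (S1) on $E$,

$$F_\Lambda(\tilde\rho)\ge n^d\ln Z^s(D)+p_s|E|-\mathcal LJ^{5/12}k^{d-1}\big(n^d\#\partial D+\#\partial E\big).\tag{S12}$$

Pinning changes labels only in boundary cells. By Step 1, the expected volume of blocks labeled $-s$ in $\tilde\rho$ is at most

$$\eta|E|+\tfrac12\eta n^d|D|+R^d\big(n^d\#\partial D+\#\partial E\big).$$

By Step 2, this is at most $\eta|\Lambda|$ when $C_1$ and $n$ are large.

Tile the lattice with copies of $\tilde\rho$, again at no bond cost, and average over block translations. The resulting state is admissible for $p_s$. Mean entropy and energy are affine, so $F_\Lambda(\tilde\rho)\le p_s|\Lambda|$.

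Insert this in (S12), divide by $n^d$, and let $n\to\infty$:

$$\ln Z^s(D)\le p_s|D|+\mathcal LJ^{5/12}k^{d-1}\#\partial D .$$

This again contradicts the choice of $D$. ∎

*Proof of part (b).* In a large cubic region, fixing the labels in the two outer layers of cells changes $\ln Z$ only at surface order, for fixed $J$. Lemma 5 therefore gives $p\le p_*$. Hence

$$p=\max(p_+,p_-)\quad\text{throughout }W .$$

If $p_s=p$, a maximizer for $p_s$ is an equilibrium state. By (S6) and Lemma 2, it has $m=s+o(1)$. By (S7), its energy is $e_s+o(1)$.

At the lower end of $W$, Sec. S2 shows that all equilibrium energies are $e_{s_0}+o(1)$. So $p_{s_0}>p_{-s_0}$ there, and the reverse inequality holds at the upper end. Both functions are continuous in $T$, because the label threshold does not depend on $T$. They are therefore equal at some $T_J\in W$.

At $T_J$ there are two equilibrium states, with energies $e_++o(1)$ and $e_-+o(1)$. For large $J$ these are distinct, so $p$ is not differentiable at $T_J$. By (S7), the full jump in energy is $|e_+-e_-|+o(1)=T_0|S_+-S_-|+o(1)$. The reduction in Sec. S2 gives the remaining assertions with $\delta T=0$. ∎
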